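\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\title{On moduli spaces for tame and stably tame algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\olT}{\overline{\mathcal{T}}}
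\newcommand{\olF}{\overline{\mathcal{F}}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\sstab}{\mathrm{ss}}
\newcommand{\stab}{\mathrm{s}}
\newcommand{\op}{\mathrm{op}}

\let\mod=\undefined
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\Du}{D}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\bdim}{\mathbf{dim}}

\begin{document}

\begin{abstract}
We prove that the moduli spaces associated with the irreducible components of the module varieties of any tame algebra are products of projective spaces, as conjectured by Weyman. We also determine exactly which algebras have this property. Moreover, we show that the irreducible components of all moduli spaces of an algebra are products of projective spaces if and only if the algebra is $E$-tame, and if and only if its moduli spaces of stable modules have dimension at most one. The main tool is a determinantal semi-invariant which has exactly one zero on a given curve of stable modules.
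\end{abstract}

\maketitle

We work over an algebraically closed field $\Bbbk$ of arbitrary characteristic. All algebras are finite dimensional bound quiver algebras, and their quivers may have oriented cycles.

To an algebra $\Lambda$, a dimension vector $\bd$ and a weight $\theta$, King~\cite{King} associates a projective moduli space $\calM_\Lambda (\bd)_\theta^{\sstab}$ of $\theta$-semistable modules, with an open subset $\calM_\Lambda (\bd)_\theta^{\stab}$ which parameterizes the $\theta$-stable ones. In the same way he obtains a moduli space $\calM (\calC)_\theta^{\sstab}$ for every irreducible component $\calC$ of the module variety $\mod_\Lambda (\bd)$. In general these spaces can be arbitrary projective varieties. The following conjecture, attributed to Weyman by Carroll and Chindris~\cite{CCgentle}, relates their geometry to the representation type. We quote it in the form given in~\cite{Bobinski}.

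\begin{conjecture}
An algebra $\Lambda$ is tame if and only if $\calM (\calC)_\theta^{\sstab}$ is a product of projective spaces for every irreducible component $\calC$ of a module variety of $\Lambda$ and every weight $\theta$ with $\calC_\theta^{\sstab} \neq \varnothing$.
\end{conjecture}

The ``if'' part is false, as local wild algebras show; a triangular counterexample is given in~\cite{CCSchur}. The ``only if'' part was proved for the quasi-tilted algebras by Bobi\'nski~\cite{Bobinski}, following work of Domokos and Lenzing~\cite{DomokosLenzing} and Chindris~\cite{Chindris}. Later papers deal with a weaker form of it, which concerns the irreducible components of $\calM_\Lambda (\bd)_\theta^{\sstab}$. This form was established for the acyclic gentle algebras by Carroll and Chindris~\cite{CCSchur}, for the special biserial algebras by Carroll, Chindris, Kinser and Weyman~\cite{CCKW}, and for the clannish algebras by Gilbert~\cite{Gilbert}. For an arbitrary tame (or Schur-tame) algebra in characteristic $0$, Chindris and Kinser~\cite{ChindrisKinser} proved that these components are rational. They point out that smoothness was unknown even for the curves of stable modules.

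We prove the ``only if'' part in its strong form and for all algebras.

\begin{theorem} \label{theorem tame}
Let $\Lambda$ be a tame algebra, $\calC$ an irreducible component of $\mod_\Lambda (\bd)$, and $\theta$ a weight with $\calC_\theta^{\sstab} \neq \varnothing$. Then $\calM (\calC)_\theta^{\sstab}$ is a product of projective spaces.
\end{theorem}

Since the converse fails, one would like to know what should replace tameness in the conjecture. We answer this question for both forms. The notion of an $E$-tame algebra, which goes back to Derksen and Fei~\cite{DerksenFei} and Asai and Iyama~\cite{AsaiIyama}, is recalled in Section~\ref{section weights}.

\begin{theorem} \label{theorem weak}
The following conditions are equivalent for an algebra $\Lambda$.
\begin{enumerate}
\item For all $\bd$ and $\theta$, every irreducible component of $\calM_\Lambda (\bd)_\theta^{\sstab}$ is a product of projective spaces.
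\item For all $\bd$ and $\theta$, every irreducible component of $\calM_\Lambda (\bd)_\theta^{\sstab}$ is smooth.
\item The dimensions of the varieties $\calM_\Lambda (\bd)_\theta^{\stab}$ have a common bound.
\item $\dim \calM_\Lambda (\bd)_\theta^{\stab} \leq 1$ for all $\bd$ and $\theta$.
\item $\Lambda$ is $E$-tame.
\end{enumerate}
\end{theorem}

We call an algebra satisfying (4) \emph{stably tame}. An algebra is Schur-tame if its bricks of each dimension form finitely many one-parameter families (see~\cite{CCSchur}). Such an algebra is stably tame, so it satisfies~(1). We do not know whether every stably tame algebra is Schur-tame.

\begin{theorem} \label{theorem strong}
The following conditions are equivalent for an algebra $\Lambda$. In the first two, $\calC$ runs through the irreducible components of the module varieties of $\Lambda$, and $\theta$ through the weights with $\calC_\theta^{\sstab} \neq \varnothing$.
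\begin{enumerate}
\item Every $\calM (\calC)_\theta^{\sstab}$ is a product of projective spaces.
\item Every $\calM (\calC)_\theta^{\sstab}$ is smooth.
\item For all $\bd$ and $\theta$, all but finitely many $\theta$-stable modules $M$ with dimension vector $\bd$ satisfy
\[
\dim_\Bbbk \Ext_\Lambda^1 (M, S) \leq \dim_\Bbbk \Hom_\Lambda (S, M) \qquad \text{for every $\theta$-stable module $S$.}
\]
\end{enumerate}
\end{theorem}

The classes of algebras described by Theorems~\ref{theorem weak} and~\ref{theorem strong} are different: Theorem~\ref{theorem tame} does not extend to the Schur-tame algebras (Example~\ref{example}).

The proofs use neither a classification of modules nor normality of module varieties. As in~\cite{Bobinski}, we work with the determinantal semi-invariants of~\cite{Schofield1991, DerksenWeyman, Domokos}, and tameness enters through a theorem of Crawley-Boevey~\cite{CrawleyBoevey}. We also use the canonical decomposition of presentations from~\cite{DerksenFei} and a dimension count in the style of Schofield~\cite{Schofield1992}. For a single module this count appears in recent work of Mousavand and Paquette~\cite{MousavandPaquette}. They combine it with the weight of Lemma~\ref{lemma slope} to show that an algebra is $E$-finite if and only if all its moduli spaces are finite, which is the zero-dimensional analogue of the equivalence of (4) and (5) in Theorem~\ref{theorem weak}. Tame algebras were already known to be $E$-tame~\cite{PlamondonYurikusa}. The key new step is Proposition~\ref{proposition degree}, which provides semi-invariants of degree one on a curve of stable modules.

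Sections~\ref{section quivers} and~\ref{section moduli} contain preliminaries on stable modules and on their moduli spaces. In Section~\ref{section semiinvariants} we introduce the semi-invariants and the dimension count, and in Section~\ref{section weights} we show that the stably tame algebras are the $E$-tame ones. Section~\ref{section projective} describes the moduli spaces for a tame weight. In Section~\ref{section singular} we construct singular moduli spaces and finish the proof of Theorem~\ref{theorem weak}. Theorems~\ref{theorem strong} and~\ref{theorem tame} are proved in Section~\ref{section final}.

\section{Quivers and their representations} \label{section quivers}

Our reference for representation theory is~\cite{ASS}. Fix an algebra $\Lambda = \Bbbk Q / I$, where $I$ is an admissible ideal. Modules are finite dimensional and are identified with representations of $(Q, I)$. For a vertex $v \in Q_0$, let $P (v)$ be the indecomposable projective module with $\Hom_\Lambda (P (v), M) = M (v)$, and let $\be_v$ be the corresponding basis vector of $\bbZ^{Q_0}$. We write $\hom (M, N)$ and $\ext (M, N)$ for the dimensions of $\Hom_\Lambda (M, N)$ and $\Ext_\Lambda^1 (M, N)$, and $\Du$ for the duality $\Hom_\Bbbk (-, \Bbbk)$.

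A \emph{weight} is a homomorphism $\theta : \bbZ^{Q_0} \to \bbZ$, and we put $\theta (M) := \theta (\bdim M)$. Let $\olT_\theta$ be the class of modules on all of whose quotients $\theta$ is non-negative. Let $\olF_\theta$ be the class of modules on all of whose submodules $\theta$ is non-positive. A module is \emph{$\theta$-semistable} if it lies in both classes. A non-zero $\theta$-semistable module is \emph{$\theta$-stable} if $\theta$ is negative on its non-zero proper submodules. Note that $M$ is $\theta$-stable if and only if the $\Lambda^{\op}$-module $\Du M$ is $(-\theta)$-stable.

The $\theta$-semistable modules form an exact abelian subcategory which is closed under extensions, and its simple objects are the $\theta$-stable modules. We call the composition factors in this category \emph{stable factors}, and its semisimple objects \emph{polystable}. The image of a homomorphism from a module in $\olT_\theta$ to a module in $\olF_\theta$ is $\theta$-semistable.

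\begin{lemma} \label{lemma surjective}
Let $V \in \olT_\theta$, and let $S$, $S'$, $S_1, \ldots, S_r$ be $\theta$-stable modules.
\begin{enumerate}
\item If the $S_i$ are pairwise non-isomorphic and $\hom (V, S_i) \neq 0$ for all $i$, then $S_1 \oplus \cdots \oplus S_r$ is a quotient of $V$.
\item If $\hom (V, S) \geq 2$, then $S^2$ is a quotient of $V$.
\item If $0 \to S' \to N \to S \to 0$ is a non-split exact sequence, then every homomorphism $V \to N$ whose image is not contained in $S'$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
The images of the maps in question are subobjects in the category of $\theta$-semistable modules. In (1), a subobject which projects onto every $S_i$ is the whole direct sum. In (2), a proper subobject of $S^2$ is annihilated by a non-zero map $S^2 \to S$. In (3), the only non-zero proper subobject of $N$ is $S'$.
\end{proof}

\begin{lemma} \label{lemma slope}
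Let $N$ be a module such that one of the following holds:
\begin{enumerate}
\item $\theta (N) < 0$ and $\theta$ is non-negative on the proper quotients of $N$;
\item $\theta (N) = 1$ and $\theta$ is positive on the non-zero quotients of $N$.
\end{enumerate}
Then $N$ is stable for the weight $\theta'$ given by $\theta' (L) := \theta (L) \dim_\Bbbk N - \theta (N) \dim_\Bbbk L$. This weight depends only on $\theta$ and $\bdim N$.
\end{lemma}

\begin{proof}
Clearly $\theta' (N) = 0$. Let $L$ be a non-zero proper submodule. In the first case $\theta (L) \leq \theta (N)$, so $\theta' (L) \leq \theta (N) \dim_\Bbbk (N / L) < 0$. In the second case $\theta (L) \leq 0$, so $\theta' (L) \leq - \dim_\Bbbk L < 0$.
\end{proof}

\section{Module varieties and moduli spaces} \label{section moduli}

All varieties, in particular irreducible components, carry the reduced structure. A \emph{general} point of an irreducible variety is a point of a suitable dense open subset. A single point counts as a product of projective spaces.

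Let $\mod_\Lambda (\bd)$ be the variety of modules $M$ with $M (v) = \Bbbk^{\bd (v)}$ for all $v$. The orbits of $\GL (\bd) := \prod_v \GL (\bd (v))$ on it are the isomorphism classes. A tangent vector at $M$ defines a self-extension of $M$, and this extension splits if and only if the vector is tangent to the orbit. The functions $\hom$ and $\ext$ are upper semicontinuous.

We need the following theorem of Crawley-Boevey and Schr\"oer~\cite[Theorem~1.2]{CBS}. Let $\calC_1, \ldots, \calC_t$ be irreducible components of module varieties, and assume that for all $i \neq j$ there are $M \in \calC_i$ and $N \in \calC_j$ with $\ext (M, N) = 0$. Then the closure $\calC_1 \oplus \cdots \oplus \calC_t$ of the set of modules isomorphic to $M_1 \oplus \cdots \oplus M_t$, with $M_i \in \calC_i$, is an irreducible component.

A \emph{family} of modules over a variety $T$ is a representation of $(Q, I)$ in vector bundles on $T$. If $T$ is irreducible, then the points of $\mod_\Lambda (\bd)$ isomorphic to members of the family form an irreducible set, namely the image of the frame bundle.

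Let $\calZ \subseteq \mod_\Lambda (\bd)$ be closed and $\GL (\bd)$-invariant. We denote by $\SI [\calZ]_\theta$ the space of regular functions $h$ on $\calZ$ such that
\[
h (g \ast M) = \prod_{v \in Q_0} \det (g (v))^{- \theta (\be_v)} \cdot h (M) \qquad (g \in \GL (\bd), \; M \in \calZ).
\]
By~\cite{King}, the projective variety
\[
\calM (\calZ)_\theta^{\sstab} := \Proj \Bigl( \bigoplus_{p \in \bbN} \SI [\calZ]_{p \theta} \Bigr)
\]
is a good quotient of the open set $\calZ_\theta^{\sstab}$ of $\theta$-semistable modules in $\calZ$. We write $[M]$ for the image of $M$. One has $[M] = [N]$ if and only if $M$ and $N$ have the same stable factors, counted with multiplicities. The orbit closure of $M$ contains the polystable module with these factors. A family of $\theta$-semistable modules in $\calZ$ induces a morphism from its base to $\calM (\calZ)_\theta^{\sstab}$.

For $\calZ = \mod_\Lambda (\bd)$ we obtain $\calM_\Lambda (\bd)_\theta^{\sstab}$. The natural morphism $\calM (\calZ)_\theta^{\sstab} \to \calM_\Lambda (\bd)_\theta^{\sstab}$ is injective and has closed image. The group $\PGL (\bd) := \GL (\bd) / \Bbbk^\times$ acts on the stable locus properly and with trivial scheme-theoretic stabilizers. Hence the stable locus is a principal $\PGL (\bd)$-bundle over $\calM_\Lambda (\bd)_\theta^{\stab}$ \cite[Proposition~0.9]{MFK}.

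By a \emph{$\theta$-curve} we mean the normalization $X$ of a closed irreducible curve $Y \subseteq \calM_\Lambda (\bd)_\theta^{\sstab}$ which meets $\calM_\Lambda (\bd)_\theta^{\stab}$, for some $\bd$. Let $\calE$ be a family of modules with dimension vector $\bd$ over $X$, and let $\eta$ be a weight. Every semi-invariant of weight $\eta$ on $\mod_\Lambda (\bd)$ gives a section of the line bundle
\[
\calL_\eta (\calE) := \bigotimes_{v \in Q_0} (\det \calE (v))^{- \eta (\be_v)}.
\]
The following lemma uses Langton's method~\cite{Langton}.

\begin{lemma} \label{lemma curve}
Over every $\theta$-curve $X$ there is a family $\calE$ of $\theta$-semistable modules which induces the normalization map $X \to Y$. Moreover, $\deg \calL_\theta (\calE) > 0$.
\end{lemma}

\begin{proof}
Let $K := \Bbbk (X)$. The fibre of the quotient map over the generic point of $Y$ is a $\PGL (\bd)$-torsor over $K$. It is trivial by Hilbert's Theorem~90 and Tsen's theorem. Thus we obtain a $\Lambda \otimes K$-module $M_K$ lying over the generic point of $Y$.

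Consider the coherent $\Lambda \otimes \calO_X$-submodules $\calE$ of full rank in the constant sheaf $M_K$. They exist since $\Lambda$ is finite dimensional, and they are families over $X$. Some semi-invariant of weight $p \theta$, with $p > 0$, does not vanish on $M_K$. Hence $\deg \calL_\theta (\calE) \geq 0$ for all of them, and we choose $\calE$ for which this degree is minimal. Suppose that a fibre of $\calE$ has a quotient $N$ with $\theta (N) < 0$. Then the kernel $\calE'$ of $\calE \to N$ satisfies $\deg \calL_\theta (\calE') = \deg \calL_\theta (\calE) + \theta (N)$, a contradiction. So all fibres are $\theta$-semistable.

The induced morphism agrees with the normalization map at the generic point, hence everywhere. Since it is not constant, a positive power of $\calL_\theta (\calE)$ has two linearly independent sections.
\end{proof}

We fix such a family $\calE$ for each $\theta$-curve $X$, and put $\deg_X \eta := \deg \calL_\eta (\calE)$. This number is linear in $\eta$. The fibre of $\calE$ at $x \in X$ is denoted by $M_x$. More generally, for an effective divisor $z$ on $X$ we put $M_z := H^0 (X, \calE \otimes \calO_z)$. This module is filtered by the modules $M_x$, where $x$ runs through the points of $z$ counted with multiplicities. The modules $M_z$ with $\deg z = m$ form a family over the symmetric power $S^m X$. If $[M_x]$ is a smooth point of $Y$, then $X \to Y$ is a local isomorphism at $x$, so the self-extension $M_{2 x}$ of $M_x$ does not split.

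\section{Presentations and semi-invariants} \label{section semiinvariants}

For a weight $\theta$ put
\[
P_0^\theta := \bigoplus_{\theta (\be_v) > 0} P (v)^{\theta (\be_v)}, \qquad P_1^\theta := \bigoplus_{\theta (\be_v) < 0} P (v)^{- \theta (\be_v)},
\]
and $\calH (\theta) := \Hom_\Lambda (P_1^\theta, P_0^\theta)$. The elements of $\calH (\theta)$ are called \emph{presentations}. For $f \in \calH (\theta)$ let $V_f := \Coker f$ and $W_f := \Ker \nu f$, where $\nu$ is the Nakayama functor. For a module $M$ let $M (f) := \Hom_\Lambda (f, M)$. Then
\begin{equation} \label{eq kernel}
\Ker M (f) \simeq \Hom_\Lambda (V_f, M), \qquad \Coker M (f) \simeq \Du \Hom_\Lambda (M, W_f),
\end{equation}
and consequently
\begin{equation} \label{eq weight}
\theta (M) = \hom (V_f, M) - \hom (M, W_f).
\end{equation}
Moreover, $\Ext_\Lambda^1 (V_f, M)$ embeds in $\Coker M (f)$.

If $M (f)$ is surjective, then so is $N (f)$ for each quotient $N$ of $M$, hence $M \in \olT_\theta$. Dually, $M \in \olF_\theta$ if $M (f)$ is injective. The map $f^* := \Hom_\Lambda (f, \Lambda)$ is a presentation of weight $- \theta$ over $\Lambda^{\op}$, and $W_f \simeq \Du V_{f^*}$.

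If $\theta (\bd) = 0$, then $c^f (M) := \det M (f)$ defines a semi-invariant of weight $\theta$ on $\mod_\Lambda (\bd)$. It is multiplicative on filtrations whose factors are annihilated by $\theta$. By~\eqref{eq kernel}, the conditions $c^f (M) = 0$, $\hom (V_f, M) \neq 0$ and $\hom (M, W_f) \neq 0$ are equivalent.

\begin{lemma} \label{lemma count}
Let $(N_t)_{t \in T}$ be a family of modules with dimension vector $\bd$ over an irreducible variety $T$, and assume that $\dim_\Bbbk \End_\Lambda (N_t) \geq e$ for all $t$. If the set
\[
\calI := \{ (f, t) \in \calH (\theta) \times T : \text{$N_t$ is a quotient of $V_f$} \}
\]
is not empty, then it is constructible and irreducible, its projection to $T$ is dense, and
\[
\dim \calI \leq \dim \calH (\theta) + \dim T + \theta (\bd) - e.
\]
\end{lemma}

\begin{proof}
The pairs $(t, \varphi)$, where $\varphi : P_0^\theta \to N_t$ is an epimorphism, form a non-empty open subset $T'$ of a vector bundle of rank $\hom (P_0^\theta, N_t)$ over $T$. For such a pair, the linear map $\calH (\theta) \to \Hom_\Lambda (P_1^\theta, N_t)$, $f \mapsto \varphi f$, is surjective. Hence the triples $(f, t, \varphi)$ with $\varphi f = 0$ form a vector bundle over $T'$. Its total space is irreducible of dimension $\dim \calH (\theta) + \dim T + \theta (\bd)$. This space maps onto $\calI$, and $\Aut_\Lambda (N_t)$ acts freely on the fibre over $(f, t)$.
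\end{proof}

\begin{corollary} \label{corollary count}
Let $\theta$ and $\theta'$ be weights.
\begin{enumerate}
\item If $N \neq 0$ and $\theta (N) = 0$, then $N$ is not a quotient of $V_f$ for general $f \in \calH (\theta)$.
\item If $\dim \calM_\Lambda (\bd)_{\theta'}^{\stab} \leq - \theta (\bd)$, then for general $f \in \calH (\theta)$ the module $V_f$ has no $\theta'$-stable quotient with dimension vector $\bd$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) take a point for $T$. For (2) let $T$ be an irreducible component of the $\theta'$-stable locus in $\mod_\Lambda (\bd)$, so that $\dim T \leq \dim \PGL (\bd) - \theta (\bd)$. The fibres of $\calI \to \calH (\theta)$ are unions of orbits, and each orbit has dimension $\dim \PGL (\bd)$. Thus the image of $\calI$ has dimension at most $\dim \calH (\theta) - 1$.
\end{proof}

The next fact is well known (see for example~\cite{AsaiIyama}). We include a proof which works in every characteristic.

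\begin{corollary} \label{corollary nonzero}
If $M$ is $\theta$-stable and $p \geq (\dim_\Bbbk M)^2$, then $M (f)$ is bijective for general $f \in \calH (p \theta)$.
\end{corollary}

\begin{proof}
We must show that no non-zero submodule $L$ of $M$ is a quotient of $V_f$. For $L = M$ use Corollary~\ref{corollary count}(1). The other submodules form finitely many irreducible families, whose bases have dimension at most $(\dim_\Bbbk M)^2$, and they satisfy $p \theta (L) \leq - p$. So Lemma~\ref{lemma count} gives $\dim \calI < \dim \calH (p \theta)$ for each of these families.
\end{proof}

\section{Tame weights} \label{section weights}

A weight $\theta$ is called \emph{tame} if there are $f, g \in \calH (\theta)$ such that $V_g (f)$ is surjective. This is an open condition on $(f, g)$. It means that $\hom (V_g, W_f) = 0$ or, equivalently, that
\begin{equation} \label{eq tame}
\calH (\theta) = \End_\Lambda (P_0^\theta) \cdot f + g \cdot \End_\Lambda (P_1^\theta).
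\end{equation}
The algebra $\Lambda$ is \emph{$E$-tame} if all weights are tame. If $\hom (V_g, W_f) = 0$, then $V_g (f)$ is surjective and $W_f (g)$ is injective. Hence, for a tame weight $\theta$,
\begin{equation} \label{eq torsion}
V_f \in \olT_\theta \quad \text{and} \quad W_f \in \olF_\theta \qquad \text{for general $f \in \calH (\theta)$.}
\end{equation}

\begin{lemma} \label{lemma torsion}
Assume that $V_f \in \olT_\theta$ for general $f \in \calH (\theta)$.
\begin{enumerate}
\item If $N$ is $\theta$-semistable, then $N (f)$ is bijective for general $f \in \calH (\theta)$.
\item $\dim \calM_\Lambda (\bd)_\theta^{\stab} \leq 1$ for all $\bd$.
\item If also $W_f \in \olF_\theta$ for general $f$, then $\theta$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $N$ is stable. Then every non-zero map $V_f \to N$ is surjective, and Corollary~\ref{corollary count}(1) applies.

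(2) Otherwise there are distinct $\theta$-curves $X_1, \ldots, X_r$ with $r > \dim_\Bbbk P_0^\theta$. After we discard finitely many points of these curves, the remaining fibres $M_x$ are stable and pairwise non-isomorphic. By (1), for general $f$ the section $c^f$ does not vanish at the discarded points. It has a zero $x_i$ on each $X_i$, because $\deg_{X_i} \theta > 0$. By Lemma~\ref{lemma surjective}(1), $M_{x_1} \oplus \cdots \oplus M_{x_r}$ is a quotient of $V_f$, hence of $P_0^\theta$. This is impossible.

(3) Choose $g$ with $V_g \in \olT_\theta$. The submodules of $V_g$ with $\theta$-semistable quotient are closed under intersection, so $V_g$ has a largest $\theta$-semistable quotient $N$. By (1) there is $f$ such that $W_f \in \olF_\theta$ and $N (f)$ is bijective. Every map $V_g \to W_f$ has $\theta$-semistable image, so it factors through $N$. But $\hom (N, W_f) = 0$ by~\eqref{eq kernel}.
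\end{proof}

\begin{proposition} \label{proposition Etame}
Conditions \textup{(3)}, \textup{(4)} and \textup{(5)} of Theorem~\ref{theorem weak} are equivalent.
\end{proposition}

\begin{proof}
Assume that all moduli spaces of stable modules have dimension at most $b$, where $b \geq 1$, and let $\theta$ be a weight. We claim that $V_f \in \olT_\theta$ for general $f \in \calH (b \theta)$. If $V_f \notin \olT_\theta$, choose a quotient $N$ of minimal dimension with $\theta (N) < 0$. By Lemma~\ref{lemma slope}(1), $N$ is stable for a weight $\theta'$ which is determined by $\bd := \bdim N$. We have
\[
\dim \calM_\Lambda (\bd)_{\theta'}^{\stab} \leq b \leq - b \theta (\bd),
\]
and only finitely many $\bd$ can occur. So the claim follows from Corollary~\ref{corollary count}(2).

The weights $\theta$ and $b \theta$ define the same classes of modules. Thus the claim and Lemma~\ref{lemma torsion}(2) show that (3) implies (4), and the converse is trivial. If (4) holds, then it also holds for $\Lambda^{\op}$. The claim with $b = 1$, applied to $\Lambda$ and to $\Lambda^{\op}$, gives~\eqref{eq torsion} for every $\theta$. Hence (5) follows from Lemma~\ref{lemma torsion}(3). Finally, (5) implies (4) by~\eqref{eq torsion} and Lemma~\ref{lemma torsion}(2).
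\end{proof}

\section{Moduli spaces for tame weights} \label{section projective}

In this section $\Lambda$ is an arbitrary algebra and $\theta$ is a tame weight. By Lemma~\ref{lemma torsion}(2) there are only finitely many $\theta$-curves for each dimension vector. For a $\theta$-curve $X$ with image $Y$, let $X^\circ$ be the set of $x \in X$ such that $M_x$ is stable and $[M_x]$ is a smooth point of $Y$ which lies on the image of no other $\theta$-curve. This set is cofinite in $X$. The modules $M_x$, where $x$ runs through all the sets $X^\circ$, are pairwise non-isomorphic. They include all but finitely many $\theta$-stable modules of each dimension.

\begin{proposition} \label{proposition degree}
Every $\theta$-curve $X$ is isomorphic to $\bbP^1$. Moreover, there are a weight $\eta = \eta_X$ and a dense open subset $\calU \subseteq \calH (\eta)$ with the following properties.
\begin{enumerate}
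\item If $N$ is $\theta$-semistable, then $N (f)$ is bijective for general $f \in \calH (\eta)$. In particular, $N$ is $\eta$-semistable.
\item $\deg_X \eta = 1$, and $\deg_{X'} \eta = 0$ for every other $\theta$-curve $X'$.
\item If $f \in \calU$, then $V_f \in \olT_\theta$, and $c^f$ has a unique zero $x (f)$ on $X$. This zero lies in $X^\circ$, and the module $M_{x (f)}$ is $\eta$-stable. For a $\theta$-stable module $S$ we have $\hom (V_f, S) = 1$ if $S \simeq M_{x (f)}$, and $\hom (V_f, S) = 0$ otherwise.
\item All but finitely many points of $X$ are of the form $x (f)$ with $f \in \calU$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start with the canonical decomposition of $\theta$, as in~\cite{DerksenFei}. The maps between projective modules form a Krull--Schmidt category. Since $P_0^\theta$ and $P_1^\theta$ have no common direct summand, every summand of an element of $\calH (\theta)$ is isomorphic to an element of $\calH (\eta)$, for one of finitely many weights $\eta$. By induction we find a decomposition $\theta = \eta_1 + \cdots + \eta_s$ such that a general element of each $\calH (\eta_i)$ is indecomposable and the morphism
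\begin{align*}
\Aut_\Lambda (P_0^\theta) \times \Aut_\Lambda (P_1^\theta) \times \prod_i \calH (\eta_i) & \to \calH (\theta), \\
(a, b, f_1, \ldots, f_s) & \mapsto a (f_1 \oplus \cdots \oplus f_s) b,
\end{align*}
is dominant.

Let $\eta$ be one of the $\eta_i$. A property of general elements of $\calH (\theta)$, or of general pairs of them, passes to $\calH (\eta)$ if it is inherited by direct summands. Hence $\eta$ is tame, it satisfies (1) by Lemma~\ref{lemma torsion}(1), and we have $V_f \in \olT_\theta$ and $W_f \in \olF_\theta$ for general $f \in \calH (\eta)$. By (1), $\deg_X \eta \geq 0$ for each $\theta$-curve $X$, and this degree is the number of zeros of a general $c^f$ on $X$, counted with multiplicities.

\emph{Step 1: for general $f \in \calH (\eta)$, the zeros of $c^f$ on a given $\theta$-curve $X$ are simple and lie in $X^\circ$.}
The second assertion follows from (1). Let $x \in X^\circ$ be a zero. Over the discrete valuation ring $\calO_{X, x}$, the map $\calE (f)$ is equivalent to a diagonal matrix with entries of valuations $a_1, a_2, \ldots$. The order of the zero is $\sum_j a_j$, and
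\begin{equation} \label{eq order}
\hom (V_f, M_{l x}) = \sum_j \min (a_j, l) \qquad (l \geq 1).
\end{equation}
Suppose that $\sum_j a_j \geq 2$. Then either $\hom (V_f, M_x) \geq 2$, or $\hom (V_f, M_x) = 1$ and $\hom (V_f, M_{2 x}) = 2$. By Lemma~\ref{lemma surjective}, one of the modules $M_x^2$ and $M_{2 x}$ is a quotient of $V_f$. These modules form two families over the curve $X^\circ$, and their endomorphism algebras have dimension at least $2$. By Lemma~\ref{lemma count}, such $f$ lie in a proper closed subset of $\calH (\eta)$.

\emph{Step 2: the sum of the degrees $\deg_X \eta$ over all $\theta$-curves $X$ is at most $1$.}
Suppose not. Then there are $\theta$-curves $X_1$ and $X_2$, possibly equal, such that a general $c^f$ has zeros $x_1 \in X_1^\circ$ and $x_2 \in X_2^\circ$ with $x_1 \neq x_2$. Let $T$ be the irreducible surface of all pairs of distinct points in $X_1^\circ \times X_2^\circ$. Apply Lemma~\ref{lemma count} to the weight $2 \eta$ and to the family $M_{x_1} \oplus M_{x_2}$ over $T$, with $e = 2$. The resulting set $\calI \subseteq \calH (2 \eta) \times T$, if not empty, is irreducible, and
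\[
\dim \calI \leq \dim \calH (2 \eta).
\]

Choose a dense open subset $\calV \subseteq \calH (\eta)^2$ such that, for $(f, g) \in \calV$:
\begin{itemize}
\item $f$ and $g$ are indecomposable, and $V_f, V_g \in \olT_\theta$;
\item on $X_1$ and $X_2$ the sections $c^f$ and $c^g$ satisfy the conclusion of Step~1 and have no common zero.
\end{itemize}
The last condition is open because the curves are projective, and it can be met by~(1).

The presentations isomorphic to $f \oplus g$, with $(f, g) \in \calV$, are dense in $\calH (2 \eta)$. Indeed, let $(f, g)$ be general and consider the differential of $(a, b, f, g) \mapsto a (f \oplus g) b$ at $(1, 1, f, g)$. Its image contains the diagonal blocks. It also contains the two other blocks, by~\eqref{eq tame} for the weight $\eta$ and the pairs $(f, g)$ and $(g, f)$.

Now we define two constructible subsets of $\calH (2 \eta) \times T$. Both consist of triples $(F, x_1, x_2)$ such that $F \simeq f \oplus g$ for some $(f, g) \in \calV$ with an additional property. For $\calI'$ we require that $c^f (M_{x_1}) = c^f (M_{x_2}) = 0$. For $\calI''$ we require that $c^f (M_{x_1}) = c^g (M_{x_2}) = 0$. By Lemma~\ref{lemma surjective}(1), both sets are contained in $\calI$. Both have dense projection to $\calH (2 \eta)$, so both are dense in $\calI$. Hence they intersect.

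A common point gives an isomorphism $f \oplus g \simeq f' \oplus g'$, where $c^f$ vanishes at both $x_1$ and $x_2$, while each of $c^{f'}$ and $c^{g'}$ vanishes at exactly one of these points. By the Krull--Schmidt theorem $f$ is isomorphic to $f'$ or to $g'$. This is a contradiction.

\emph{Step 3: conclusion.}
Fix a $\theta$-curve $X$. Since $\sum_i \deg_X \eta_i = \deg_X \theta > 0$, one of the weights $\eta = \eta_i$ has positive degree on $X$. By Step~2 it satisfies~(2). Thus a general $c^f$ has a single zero $x (f)$ on $X$, and $\hom (V_f, M_{x (f)}) = 1$ by~\eqref{eq order}.

By (1), $x (f)$ avoids any given finite set when $f$ is general. So its values on a dense open subset of $\calH (\eta)$ form an infinite constructible set, which proves~(4). In particular, the line bundle $\calL_\eta (\calE)$ of degree one has two independent sections. Hence $X \simeq \bbP^1$.

A $\theta$-stable module $S$ with $\hom (V_f, S) \neq 0$ is a quotient of $P_0^\eta$. Therefore it belongs either to one of finitely many $\theta$-curves or to a fixed finite set. By (1) and (2), if $f$ is general, then $S \simeq M_{x (f)}$.

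Finally, let $M := M_{x (f)}$. There is a non-zero map $M \to W_f$. It is injective, because $M$ is $\theta$-stable and $W_f \in \olF_\theta$. Let $L$ be a non-zero proper submodule of $M$. Then $\hom (L, W_f) \neq 0$, and $\hom (V_f, L) = 0$ since every non-zero map $V_f \to M$ is surjective. So $\eta (L) < 0$ by~\eqref{eq weight}, and $M$ is $\eta$-stable.
\end{proof}

By (2) the weights $\eta_X$ are linearly independent, and by (1) they vanish on all $\theta$-semistable modules. Hence there are fewer than $|Q_0|$ $\theta$-curves in total. Denote them by $X_1, \ldots, X_r$. For $\bm = (m_1, \ldots, m_r) \in \bbN^r$ put $|\bm| := m_1 + \cdots + m_r$ and
\[
\bbP (\bm) := S^{m_1} X_1 \times \cdots \times S^{m_r} X_r \simeq \bbP^{m_1} \times \cdots \times \bbP^{m_r}.
\]
For $z = (z_1, \ldots, z_r) \in \bbP (\bm)$ put $M_z := M_{z_1} \oplus \cdots \oplus M_{z_r}$.

\begin{proposition} \label{proposition immersion}
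Let $N_0$ be a $\theta$-semistable module, and let $\calZ \subseteq \mod_\Lambda (\bd)$ be a closed invariant subset which contains $N_0 \oplus M_z$ for all $z \in \bbP (\bm)$. Then
\[
\iota : \bbP (\bm) \to \calM (\calZ)_\theta^{\sstab}, \qquad z \mapsto [N_0 \oplus M_z],
\]
is a closed immersion.
\end{proposition}

\begin{proof}
For each $i$ choose general $f_{i, 0}, \ldots, f_{i, m_i} \in \calH (\eta_{X_i})$, and put $c_{i, l} := c^{f_{i, l}}$. By Proposition~\ref{proposition degree} we may assume that $c_{i, l} (N_0) \neq 0$, that $c_{i, l}$ has no zero on $X_j$ for $j \neq i$, and that the points $y_{i, l} := x (f_{i, l})$ are pairwise distinct.

Let $\Omega \subseteq \calZ_\theta^{\sstab}$ be the open set on which, for each $i$, some $c_{i, l}$ is non-zero. The weight $\eta_{X_i}$ vanishes on all $\theta$-stable modules. So $c_{i, l} (N) \neq 0$ if and only if $c_{i, l}$ is non-zero on every stable factor of $N$. It follows that $\Omega$ is the preimage of an open set $\Omega' \subseteq \calM (\calZ)_\theta^{\sstab}$. The invariant morphism $([c_{i, 0} : \cdots : c_{i, m_i}])_i$ on $\Omega$ therefore descends to a morphism
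\[
\Phi : \Omega' \to \bbP^{m_1} \times \cdots \times \bbP^{m_r}.
\]

We evaluate the semi-invariants on $N_0 \oplus M_z$ using multiplicativity. On $X_j$, for $j \neq i$, the sections $c_{i, l}$ are non-zero constants. On $X_i \simeq \bbP^1$, the section $c_{i, l}$ is a linear form vanishing at $y_{i, l}$. Let $F_i$ be a binary form with divisor $z_i$, and fix homogeneous coordinates of the points $y_{i, l}$. Then, up to a non-zero factor independent of $l$,
\[
c_{i, l} (N_0 \oplus M_z) = a_{i, l} \, F_i (y_{i, l}),
\]
where $a_{i, l} \in \Bbbk^\times$ does not depend on $z$. Evaluation at $m_i + 1$ distinct points is a linear isomorphism on the binary forms of degree $m_i$. Hence the image of $\iota$ lies in $\Omega'$, and $\Phi \iota$ is an isomorphism. So $\iota$ is an immersion. It is closed because $\bbP (\bm)$ is projective.
\end{proof}

We denote the image of $\iota$ for $\calZ = \mod_\Lambda (\bd)$ by $Y (N_0, \bm)$.

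\begin{corollary} \label{corollary components}
The variety $\calM_\Lambda (\bd)_\theta^{\sstab}$ is a finite union of subvarieties of the form $Y (N_0, \bm)$. In particular, its irreducible components are products of projective spaces, with fewer than $|Q_0|$ factors.
\end{corollary}

\begin{proof}
Every point is of the form $[N_0 \oplus M_z]$, where $N_0$ is a direct sum of stable modules which lie on no $\theta$-curve. There are finitely many such stable modules in each dimension, so only finitely many pairs $(N_0, \bm)$ occur.
\end{proof}

\section{Singular moduli spaces} \label{section singular}

\begin{proposition} \label{proposition singular}
Assume that $\dim \calM_\Lambda (\bd)_\theta^{\stab} \geq 3$, and let $m$ be sufficiently large. Then $\calM_\Lambda (m \bd)_\theta^{\sstab}$ has a singular irreducible component. Moreover, $\calM (\calC)_\theta^{\sstab}$ is singular for some irreducible component $\calC$ of $\mod_\Lambda (m \bd)$.
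\end{proposition}

\begin{proof}
Choose an irreducible component $\calC_0$ of $\mod_\Lambda (\bd)$ with a $\theta$-stable smooth point $M$ whose orbit has codimension at least $3$ in $\calC_0$. Choose a smooth three-dimensional subvariety of $\calC_0$ through $M$ whose tangent space meets the tangent space of the orbit trivially. Let $R = \Bbbk [[u_1, u_2, u_3]]$ be its completed local ring at $M$, with maximal ideal $\frakm$. We obtain a $\Lambda \otimes R$-module $\hat{M}$, free over $R$, such that every non-zero tangent vector defines a non-split self-extension of $M$.

Let $\calC$ be an irreducible component of $\mod_\Lambda (m \bd)$ which contains all direct sums of $m$ modules from $\calC_0$. Let $Y$ be an irreducible component of $\calM_\Lambda (m \bd)_\theta^{\sstab}$ which contains the image of $\calC_\theta^{\sstab}$. The dimensions of $\calM (\calC)_\theta^{\sstab}$ and $Y$ are at most $\dim \mod_\Lambda (m \bd)$, which is bounded by a constant times $m^2$. We show that the dimensions of their tangent spaces at $[M^m]$ grow at least like $m^3$.

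We first construct functions. By Corollary~\ref{corollary nonzero} there are $p > 0$ and $f \in \calH (p \theta)$ with $M (f)$ bijective. Let $\Gamma$ be the universal localization of $\Lambda$ at $f$ (see~\cite{Schofield1985}). Thus $\Gamma$-modules are the $\Lambda$-modules $N$ with $N (f)$ bijective, and the elements of $\Gamma$ act by polynomial expressions in the matrices of $N$ and the blocks of $N (f)^{-1}$. For $a \in \Gamma$, the trace $\tr_a (N)$ of $a$ on $N$ is an invariant regular function on the set $\{ c^f \neq 0 \}$. So it is a regular function near $[M^m]$ on $\calM_\Lambda (m \bd)_\theta^{\sstab}$.

We claim that the map $\Gamma \to \End_{R / \frakm^l} (\hat{M} / \frakm^l \hat{M})$ is surjective for all $l$. Every $\Gamma$-submodule $L$ of $M$ satisfies $\theta (L) = 0$, so $M$ is a simple $\Gamma$-module. The case $l = 1$ is therefore Burnside's theorem. For $l = 2$, the image meets $\End_\Bbbk (M) \otimes \frakm / \frakm^2$ in a subbimodule, which has the form $\End_\Bbbk (M) \otimes W$. Suppose that $W \neq \frakm / \frakm^2$, and take a non-zero tangent vector which vanishes on $W$. On the corresponding self-extension of $M$, the algebra $\Gamma$ acts through a simple algebra. Hence this extension splits, a contradiction. The claim for larger $l$ follows, because a subalgebra which surjects modulo the square of a nilpotent ideal is the whole algebra. Consequently, as $a$ varies, the series $\tr_a (\hat{M}) \in R$ takes all values modulo $\frakm^{m + 1}$.

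Next we construct tangent vectors. Let $w \in \Bbbk^3$, and let $j \in \{ 1, \ldots, m \}$ be non-zero in $\Bbbk$. The substitution $u_i \mapsto w_i t$ turns $\hat{M}$ into a $\Lambda \otimes \Bbbk [[t]]$-module. Restrict it to $\Bbbk [[s]]$, where $s = t^j$, and add $M^{m - j} \otimes \Bbbk [[s]]$. This gives a $\Bbbk [[s]]$-point $\gamma_{j, w}$ of $\mod_\Lambda (m \bd)$. Since $\Bbbk ((t))$ is separable over $\Bbbk ((s))$, its geometric generic fibre is a direct sum of $m$ points of $\calC_0$. Hence $\gamma_{j, w}$ lies in $\calC$. Its closed fibre has class $[M^m]$. So it defines tangent vectors at $[M^m]$ to $\calM (\calC)_\theta^{\sstab}$ and to $Y$.

Write $\tr_a (\hat{M}) = \sum_n h_n$, where $h_n$ is homogeneous of degree $n$. The trace of $t^n$ over $\Bbbk [[s]]$ is $j s^{n / j}$ if $j$ divides $n$, and is zero otherwise. Therefore
\[
\frac{d}{d s} \tr_a (\gamma_{j, w}) \Big|_{s = 0} = j \, h_j (w).
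\]
The forms $h_1, \ldots, h_m$ can be prescribed arbitrarily, and evaluations at the points $w$ span the dual of the space of forms of degree $j$. So our tangent vectors span a space of dimension at least $\sum_j \binom{j + 2}{2}$, where $j$ runs through the integers in $\{ 1, \ldots, m \}$ which are non-zero in $\Bbbk$. This sum grows like $m^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem weak}]
Clearly (1) implies (2). By Proposition~\ref{proposition singular}, (2) implies (3). Conditions (3), (4) and (5) are equivalent by Proposition~\ref{proposition Etame}. Finally, (5) implies (1) by Corollary~\ref{corollary components}.
\end{proof}

\section{Moduli spaces for tame algebras} \label{section final}

In order to pass to the components of module varieties, we need to control extensions.

\begin{lemma} \label{lemma ext}
Let $\Lambda$ be stably tame, $X$ a $\theta$-curve, and $N$ a $\theta$-semistable module. Then $\ext (M_x, N) = 0 = \ext (N, M_x)$ for all but finitely many $x \in X$.
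\end{lemma}

\begin{proof}
By duality it suffices to prove the first equality. The weight $\theta$ is tame by Proposition~\ref{proposition Etame}. Let $\eta := \eta_X$. Since $N$ is $\eta$-semistable, we may replace it by one of its $\eta$-stable factors $S$. Suppose that $\ext (M_x, S) \neq 0$ for infinitely many $x$. By Proposition~\ref{proposition degree}, for every $m$ we can find such points $x_1, \ldots, x_m$ for which $S, M_{x_1}, \ldots, M_{x_m}$ are pairwise non-isomorphic $\eta$-stable modules.

Fix $a$ such that the bundle $\calE \otimes \calO (a)$ on $X \simeq \bbP^1$ is globally generated, and let $L$ be the module of its global sections. By the Riemann--Roch theorem, $\eta (L) = - \deg_X \eta = -1$. For large $m$, evaluation at the points $x_j$ gives an exact sequence
\begin{equation} \label{eq U}
0 \to L \to M_{x_1} \oplus \cdots \oplus M_{x_m} \to U \to 0,
\end{equation}
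in which $L$ maps onto each $M_{x_j}$. Thus $\eta (U) = 1$.

The middle term of~\eqref{eq U} is $\eta$-semistable, so $\eta$ is non-negative on the quotients of $U$. Suppose that it vanishes on a non-zero quotient. Then $L$ is contained in a proper $\eta$-semistable submodule of the middle term. Such a submodule is the sum of some of the $M_{x_j}$, so this is impossible. Hence $U$ satisfies condition (2) of Lemma~\ref{lemma slope} for the weight $\eta$. In particular, $\End_\Lambda (U) = \Bbbk$.

Let $0 \to S \to E \to U \to 0$ be a non-split extension. Let $E'$ be a non-zero quotient of $E$, and let $S'$ be the image of $S$ in $E'$. Both $\eta (S')$ and $\eta (E' / S')$ are non-negative. If both vanish, then $E' = S' \simeq S$ and the extension splits. So $\eta (E') > 0$. By Lemma~\ref{lemma slope}(2), all these modules $E$ are stable for one weight $\theta'$. We obtain a morphism
\[
\Ext_\Lambda^1 (U, S) \setminus \{ 0 \} \to \calM_\Lambda (\bdim U + \bdim S)_{\theta'}^{\stab}.
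\]
The fibre over $[E]$ is an image of the variety of exact sequences $0 \to S \to E \to U \to 0$. So its dimension is at most
\[
\hom (S, E) + \hom (U, U) \leq \hom (S, U) + 2.
\]
The long exact sequences associated with~\eqref{eq U} give
\[
\ext (U, S) \geq m - \ext (L, S) \qquad \text{and} \qquad \hom (S, U) \leq \ext (S, L).
\]
Thus the image of our morphism has dimension at least $m - \ext (L, S) - \ext (S, L) - 2$. Since $L$ does not depend on $m$, this contradicts stable tameness.
\end{proof}

Let $\Lambda$ be stably tame, and let $\calC$ be an irreducible component of $\mod_\Lambda (\bd)$ with $\calC_\theta^{\sstab} \neq \varnothing$. By Corollary~\ref{corollary components}, the image of $\calC_\theta^{\sstab}$ in $\calM_\Lambda (\bd)_\theta^{\sstab}$ lies in some $Y (N_0, \bm)$. We choose such a pair with $N_0$ polystable and $|\bm|$ minimal. The image then corresponds to a closed irreducible subset $Z \subseteq \bbP (\bm)$.

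No point $x$ belongs to all divisors $z \in Z$, since otherwise we could add the stable factors of $M_x$ to $N_0$ and decrease $|\bm|$. Hence a general $z \in Z$ avoids any given finite set of points.

We say that $\calC$ is \emph{full} if $Z = \bbP (\bm)$. In this case $\calC$ contains the polystable module $N_0 \oplus M_z$ for general $z$, and so it contains $N_0 \oplus M_z$ for all $z$. The closed immersion of Proposition~\ref{proposition immersion}, for $\calZ = \calC$, is then surjective. Thus
\begin{equation} \label{eq full}
\calM (\calC)_\theta^{\sstab} \simeq \bbP (\bm) \qquad \text{if $\calC$ is full.}
\end{equation}

We will use the following standard fact. Suppose that the stable factors of a semistable module are divided into disjoint sets of isomorphism classes, with no extensions between members of different sets. Then the module has a corresponding direct sum decomposition.

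\begin{proof}[Proof of Theorem~\ref{theorem strong}]
It is clear that (1) implies (2).

(3) $\Rightarrow$ (1). All but finitely many $\theta$-stable modules $M$ of a given dimension satisfy $\ext (M, M) \leq 1$. So $\Lambda$ is stably tame, and by~\eqref{eq full} it suffices to show that every $\calC$ is full.

Let $N \in \calC$ be general, with $[N] = [N_0 \oplus M_z]$. We may assume that $N$ lies on no other irreducible component. We may also assume that each point $x$ of $z$ has the following properties:
\begin{itemize}
\item $x$ lies in one of the sets $X_i^\circ$, and $M_x$ satisfies the inequality in~(3);
\item $M_x$ is not a summand of $N_0$, and $\ext (M_x, N_0) = 0 = \ext (N_0, M_x)$ (Lemma~\ref{lemma ext}).
\end{itemize}
Then $N \simeq N' \oplus \bigoplus_x N_x$, where $[N'] = [N_0]$ and $N_x$ is filtered by copies of $M_x$.

For $x \in X_i^\circ$ as above, consider the exact functor $\calE \otimes -$ from the $\calO_{X_i, x}$-modules of finite length to the $\Lambda$-modules filtered by $M_x$. On the simple object it induces bijections on $\Hom$ and on $\Ext^1$, since $M_{2 x}$ does not split and $\ext (M_x, M_x) \leq 1$. Moreover, $\Ext^2$ vanishes in the source. By the five lemma and induction on length, this functor is an equivalence. Hence $N_x$ is a direct sum of modules $M_{l x}$.

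We conclude that
\[
N \simeq N' \oplus M_{z^{(1)}} \oplus \cdots \oplus M_{z^{(q)}},
\]
where $z^{(j)} \in \bbP (\bm^{(j)})$ and $\bm^{(1)} + \cdots + \bm^{(q)} = \bm$. Now let the $z^{(j)}$ vary. We obtain an irreducible set of modules which contains $N$, and which is therefore contained in $\calC$. Its image is the whole of $Y (N_0, \bm)$. So $\calC$ is full.

(2) $\Rightarrow$ (3). By Propositions~\ref{proposition singular} and~\ref{proposition Etame}, $\Lambda$ is stably tame. We first show that every $\calC$ is full.

Let $\calC_i$ be the closure of the set of modules isomorphic to $M_x$ with $x \in X_i$. It is an irreducible component, since the moduli spaces of stable modules have dimension at most one. By Lemma~\ref{lemma ext} and the theorem of Crawley-Boevey and Schr\"oer,
\[
\calC' := \calC \oplus \calC_1^{m_1} \oplus \cdots \oplus \calC_r^{m_r}
\]
is an irreducible component as well. The image of $(\calC')_\theta^{\sstab}$ in the moduli space is the subset $Z + \bbP (\bm)$ of $\bbP (2 \bm) \simeq Y (N_0, 2 \bm)$. Hence
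\[
\dim \calM (\calC')_\theta^{\sstab} \leq \dim Z + |\bm|.
\]

Choose $z, z' \in Z$ with disjoint supports, and let $N, N' \in \calC_\theta^{\sstab}$ be modules lying over them. Consider the two morphisms $\bbP (\bm) \to \calM (\calC')_\theta^{\sstab}$ given by $y \mapsto [N \oplus M_y]$ and $y \mapsto [N' \oplus M_y]$. They send $z'$ and $z$, respectively, to the same point. Their compositions with the map to $Y (N_0, 2 \bm)$ are $y \mapsto z + y$ and $y \mapsto z' + y$. The addition map $\bbP (\bm) \times \bbP (\bm) \to \bbP (2 \bm)$ is \'etale at $(z, z')$, because the corresponding binary forms are coprime. So the tangent space of $\calM (\calC')_\theta^{\sstab}$ at this point has dimension at least $2 |\bm|$. Smoothness now gives $\dim Z \geq |\bm|$, and $\calC$ is full.

It remains to verify the inequality in (3) for all but finitely many fibres of a given $\theta$-curve $X$. Let $\eta$ and $\calU$ be as in Proposition~\ref{proposition degree}. Consider the irreducible components $\calC$ which consist of modules of dimension at most $\dim_\Bbbk P_0^\eta$ and for which $\calM (\calC)_\theta^{\sstab}$ is a point. Only finitely many modules occur as stable factors of modules in these components. Let $f \in \calU$ be such that $M := M_{x (f)}$ is not one of them. By Proposition~\ref{proposition degree}(4), this excludes only finitely many points of $X$.

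We claim that every non-zero $\theta$-semistable quotient $N$ of $V_f$ is isomorphic to $M$. By Proposition~\ref{proposition degree}(3), $M$ is a quotient of $N$. Let $\calC$ be an irreducible component containing $N$. Then $|\bm| > 0$ for $\calC$, by the choice of $f$. Apply Lemma~\ref{lemma count} to the weight $\eta$ and $T = \calC_\theta^{\sstab}$. The irreducible set $\calI$ meets $\calU \times T$, so a general $N' \in \calC$ is a quotient of $V_{f'}$ for some $f' \in \calU$. By Proposition~\ref{proposition degree}(3), the sum of the numbers $\hom (N', S)$ over all $\theta$-stable $S$ is at most $1$. Hence $N'$ is indecomposable.

On the other hand, $\calC$ is full, so $[N'] = [N_0 \oplus M_z]$ with $z$ general in $\bbP (\bm)$. Such a divisor $z$ is reduced. By Lemma~\ref{lemma ext} and semicontinuity, the stable modules $M_x$, for $x$ in $z$, have no extensions with each other or with $N_0$, and they are not summands of $N_0$. So each of them is a direct summand of $N'$. It follows that $N'$ is stable, whence $N' \simeq M_{x (f')}$. Therefore $\bdim N = \bdim N' = \bdim M$, and the claim follows.

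Now let $S$ be $\theta$-stable. The epimorphism $V_f \to M$ induces an injection $\Ext_\Lambda^1 (M, S) \to \Ext_\Lambda^1 (V_f, S)$. Indeed, by Lemma~\ref{lemma surjective}(3), the middle term of a non-split extension in the kernel would be a quotient of $V_f$, contrary to the claim. Since $\eta (S) = 0$, we obtain
\[
\ext (M, S) \leq \dim_\Bbbk \Coker S (f) = \hom (V_f, S) = \hom (S, M),
\]
where the last equality is Proposition~\ref{proposition degree}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem tame}]
Since $\Lambda$ is tame, all but finitely many indecomposable modules $M$ of each dimension satisfy $\tau M \simeq M$ \cite[Theorem~D]{CrawleyBoevey}. For such $M$ and every module $S$, the Auslander--Reiten formula~\cite[Theorem~IV.2.13]{ASS} gives
\[
\ext (M, S) \leq \hom (S, \tau M) = \hom (S, M).
\]
Thus condition (3) of Theorem~\ref{theorem strong} holds.
\end{proof}

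\begin{example} \label{example}
Let $\Lambda_0$ be the Kronecker algebra, and let $\Lambda := \Lambda_0 \otimes \Bbbk [\varepsilon] / (\varepsilon^2)$. The element $\varepsilon$ is central and nilpotent, so it annihilates every brick. Hence the bricks of $\Lambda$ are those of $\Lambda_0$. So $\Lambda$ is Schur-tame and satisfies the conditions of Theorem~\ref{theorem weak}.

The indecomposable $\Lambda_0$-modules $M$ with dimension vector $(1, 1)$ form an infinite family and are stable for a common weight. Each of them has a non-split self-extension over $\Lambda_0$. It also has the self-extension $M \otimes \Bbbk [\varepsilon] / (\varepsilon^2)$, on which $\varepsilon$ acts non-trivially. Thus $\ext (M, M) \geq 2$ over $\Lambda$. By Theorem~\ref{theorem strong}, some moduli space $\calM (\calC)_\theta^{\sstab}$ for $\Lambda$ is singular.
\end{example}

\end{document}
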